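\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\DeclareMathOperator{\supp}{supp}

\title{Parameter-Free Decentralized Nonconvex Optimization\\ at Flooding Speed on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
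\maketitle

\begin{abstract}
Guarantees in decentralized optimization usually depend on how fast gossip mixes. On directed networks that change over time, the known mixing bounds can be exponential in the number of nodes $n$. We show that the relevant quantity is instead the flooding time $D$, the number of rounds that information needs to travel between any two nodes. We give a deterministic protocol that sums $n$ vectors \emph{exactly} in $\cO(D\log n)$ rounds on \emph{every} sequence of directed graphs, even an adversarial one. A message holds one vector and a header of $\cO(n^2\log n)$ bits, whatever the dimension. The protocol yields an algorithm for nonconvex stochastic optimization that is given no parameter of the objective or the network, not even $n$ or the horizon $T$, and converges at the rate $\cO((nT)^{-1/4}+\sqrt{D\log n/T})$. Up to the logarithm, this matches the lower bound for algorithms that know the whole future of the network and send unlimited messages. With exact gradients of smooth local functions, the logarithm becomes an additive cost. For summation it is unavoidable: linear protocols need $\Omega(D\log n)$ rounds, and arbitrary randomized protocols need $\Omega(D\log n/\log\log n)$.
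\end{abstract}

\section{Introduction}
In decentralized optimization, $n$ nodes train a common model by exchanging messages with their neighbors. The setting covers distributed learning, sensor networks and teams of robots. The main goal is \emph{linear speedup}: $n$ nodes should reach a given accuracy $n$ times sooner than one node \citep{lian2017}. The problem is
\begin{equation}\label{eq:problem}
\min_{x\in\RR^d} f(x):=\frac1n\sum_{i=1}^n f_i(x),\qquad f_i(x)=\E_{\xi_i}[F_i(x,\xi_i)],
\end{equation}
where only node $i$ can sample the possibly nonconvex function $f_i$.

Most algorithms for \eqref{eq:problem} have to be told something about the objective and the network. \citet{li2024} pointed out that this information, and the network architecture in particular, is often unavailable. Their algorithm D-NASA needs neither the smoothness constant nor the spectral gap. It does need a fixed undirected graph with doubly stochastic weights, and its linear speedup requires $n$ and the horizon. This leaves a basic question: \emph{what does it cost to know nothing about the network?}

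We study the question when links may be one-way, may change arbitrarily in every round, and give no feedback to the sender. The natural benchmark is the flooding time $D$. A maximum can be computed in $D$ rounds, because it does no harm to receive a value twice. A sum is different, since every term must be counted once. A spanning tree prevents double counting, but needs links that are known in advance. Push-sum conserves mass, but then moves at the speed of a random walk, which can be exponentially slower than flooding. Forwarding the $n$ gradients separately costs a factor $n$.

Our approach lets double counting happen and repairs it afterwards. We show that after \emph{any} flooding of $k$ vectors, their exact sum can be split among at most $\lceil k/2\rceil$ nodes, using only vectors that these nodes already hold. Our contributions are the following.
\begin{itemize}
\item \textbf{Exact summation at flooding speed.} The protocol H-SUM (Algorithm \ref{alg:sum}) computes a sum in $\cO(D\log n)$ rounds on every time-varying directed network, with one vector per message (Theorem \ref{thm:sum}).
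\item \textbf{A parameter-free algorithm for every network.} F-NSGD (Algorithm \ref{alg:opt}) has linear speedup without being given the smoothness, the noise level, $n$, $T$ or anything about the links. The network affects only a lower-order term, through $D\log n$ (Theorem \ref{thm:opt}).
\item \textbf{Optimality.} The number of floodings limits the accuracy on every individual network (Theorem \ref{thm:lbopt}). With exact gradients and smooth local functions, a variant of F-NSGD attains the minimax round complexity up to a constant factor and an additive $\cO(D\log n)$ (Theorem \ref{thm:exact}).
\item \textbf{The price of an unknown network.} A sum takes $2D$ rounds if the network is known in advance. If it is not, deterministic linear protocols need $\Theta(D\log n)$ rounds, and general protocols can save at most a factor $\cO(\log\log n)$ (Theorem \ref{thm:lbsum}).
\end{itemize}
These results have costs that gossip does not have. Nodes need distinct identifiers, store up to $n$ vectors, and attach a header of $\cO(n^2\log n)$ bits to each message. The method is therefore meant for large models, with $d\gtrsim n^2$.

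\medskip
\noindent\textbf{Notation.} The node set is $V$, with $|V|=n\ge2$, and $J:=\lceil\log_2n\rceil+1$. We write $\|\cdot\|$ for the Euclidean norm, $e_h$ for a coordinate vector, $\ones$ for the all-ones vector and $\supp a$ for the set of nonzero coordinates of $a$. The starting point $x^0$ is common to all nodes, and $\Delta:=f(x^0)-\inf f$. We set $0/0:=0$.

\subsection{Related works}
\begin{table}[t]
\caption{Methods for \eqref{eq:problem}. The overhead is the factor by which the network multiplies the $\epsilon^{-2}$ term of the round complexity, and $1-\rho$ is the spectral gap. All methods send $\cO(1)$ vectors per message. Ours adds a header of $\cO(n^2\log n)$ bits.}
\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Method} & \textbf{Network} & \textbf{Overhead}\\
\midrule
\citet{li2024} & fixed, doubly stochastic & $n(1-\rho)^{-8}$\\
\citet{lu2021} & fixed, doubly stochastic, $\rho$ known & $\tilde\cO((1-\rho)^{-1/2})$\\
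\citet{huang2022} & varying, doubly stochastic, $\rho$ known & $\tilde\cO((1-\rho)^{-1})$\\
\citet{assran2019} & varying, directed, out-degrees known & can be exponential in $n$\\
Flooding gradients one by one & arbitrary & $nD$\\
\textbf{F-NSGD} (this paper) & arbitrary & $D\log n$\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Decentralized optimization.}
Near-optimal rates in terms of mixing parameters are known for fixed networks \citep{lu2021,wang2026} and for time-varying networks with balanced weights \citep{kovalev2021,huang2022}; see Table \ref{tab}. On a fixed undirected graph, spanning trees replace the mixing time by the diameter \citep{vogels2021,tyurin2024}. Time-varying directed networks are usually handled by push-sum \citep{kempe2003,nedic2015,assran2019}. It requires out-degrees, and its worst-case bounds are exponential in $n$; see the survey of \citet{nedic2018}. \citet{liang2025} obtained exact convergence without out-degrees, at a rate that still depends on mixing.

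\medskip
\noindent\textbf{Parameter-free optimization.}
Besides \citet{li2024}, adaptive decentralized methods have been developed for convex problems on fixed graphs \citep{chen2026}. For a single machine, see \citet{carmon2022} and \citet{zhao2026}. We use ``parameter-free'' as \citet{li2024} do: the algorithm receives no problem constants, and its bound depends polynomially on them. Our outer loop is minibatch normalized SGD, whose analysis is standard \citep{cutkosky2020,hubler2025}. The variant for exact gradients uses nested variance reduction \citep{zhou2020}.

\medskip
\noindent\textbf{Aggregation in dynamic networks.}
Our network model is a directed version of that of \citet{kuhn2010}. \citet{mosk2008} estimate a sum of nonnegative numbers by flooding minima, at a cost proportional to $\delta^{-2}$ for relative error $\delta$. Network coding sends linear combinations with coefficient headers \citep{deb2006}. With large messages it delivers all $n$ inputs in $\cO(n)$ rounds when every graph is connected \citep{haeupler2011}. However, delivering all inputs to a node of bounded degree takes $\Omega(n)$ rounds even if $D$ is small. Functions have also been recovered by solving linear systems built from past observations \citep{sundaram2008,diluna2022}, again with bounds linear in $n$. Halving the number of fragments in each phase is classical \citep{gallager1983}. To our knowledge, the halving argument for arbitrary directed networks (Lemma \ref{lem:halve}) and the resulting $\cO(D\log n)$ bound are new.

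\section{Methodology}\label{sec:method}
Time proceeds in rounds $t=1,2,\dots$. In round $t$, each node may evaluate one stochastic gradient and then broadcasts one message. Node $v$ receives the message of $u$ if and only if $(u,v)\in E_t$. The sender is not told who received it. The sequence $(E_t)$ is the \emph{network}. It is arbitrary, and in our upper bounds it may be chosen by an adversary who observes the execution. Nodes have distinct identifiers, such as addresses or numbers drawn uniformly from $[0,1]$.

\begin{definition}
Node $u$ \emph{reaches} $v$ in an interval $I$ of rounds if $u=v$, or if there is a directed path from $u$ to $v$ whose edges occur in strictly increasing rounds of $I$. The interval \emph{floods} if every node reaches every node in it. The network has \emph{flooding time} $D$ if every interval of $D$ rounds floods. We write $\Phi_B(T)$ for the largest number of disjoint flooding intervals of length at least $B$ in $\{1,\dots,T\}$, and $\Phi(T):=\Phi_1(T)$.
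\end{definition}

For a fixed graph, one can take $D$ to be the diameter. If every $E_t$ is strongly connected, one can take $D=n-1$. In general no individual $E_t$ has to be connected.

We first describe summation. The inputs lie in $\FF^d$, where $\FF$ is either $\RR$ or a prime field with more than $n+1$ elements. The protocol runs in \emph{stages}. A stage starts with a commonly known set $H\subseteq V$ of \emph{holders}, each with a vector $y_h$. A \emph{state} is a pair
\[
(a,z),\qquad a\in\FF^H,\qquad z=\sum_{h\in H}a(h)\,y_h .
\]
Its \emph{support} is $\supp a$, and it is \emph{full} if $\supp a=H$. Suppose that a node in state $(a,z)$ hears a state $(a',z')$ with $\supp a'\not\subseteq\supp a$. It then \emph{merges} them:
\begin{equation}\label{eq:merge}
(a,z)\leftarrow(a+\lambda a',\,z+\lambda z').
\end{equation}
Here $\lambda$ is the least positive integer for which the new support is $\supp a\cup\supp a'$. Each coordinate excludes at most one of the values $1,\dots,n+1$, so $\lambda$ exists. Over $\RR$, it always equals $1$.

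A node numbers its states consecutively. For each merge it writes a \emph{record} of four integers: its own index, the number of its new state, the index of the sender, and the number of the sender's state. Records are collected in a \emph{log} that travels in the headers. A log always contains, with each record, all records on which that record depends. It therefore determines the coefficient vectors $a$, which need not be sent.

\begin{algorithm}[ht]
\caption{Summation by halving (H-SUM), at node $v$}\label{alg:sum}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $V$, a nonempty set $H\subseteq V$, and $y_v$ if $v\in H$
\LOOP
\STATE Enter a new stage with an empty log, in state $(e_v,y_v)$ if $v\in H$ and $(0,0)$ otherwise
\WHILE{the log does not show a full state for every node of $V$}
\STATE Broadcast $z$, the index of $v$, its stage and state numbers, and the logs of this stage and the previous one
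\STATE Add all received records of this stage to the log
\STATE For each received state of this stage in turn: if it enlarges the support, apply \eqref{eq:merge}, store the new state and write a record
\ENDWHILE
\STATE Finish the stage. If $|H|=1$, \textbf{return} $z/a$
\STATE Replace $H$ and $y_v$ by the set $H'$ and the vector $y_v'$ of Lemma \ref{lem:halve}
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Nodes need not enter a stage at the same time. When several sums are computed in succession, stages are numbered throughout, and a node keeps broadcasting its last log while it prepares its next input.

Algorithm \ref{alg:opt} combines H-SUM with normalized gradient steps. It learns $V$ by keeping a \emph{roster} of the identifiers that it has heard of.

\begin{algorithm}[ht]
\caption{Flooding normalized SGD (F-NSGD), at node $i$}\label{alg:opt}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x^0$ and common constants $\eta>0$, $\beta\ge0$ (by default $\eta=\beta=1$)
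\STATE \textbf{Output} after any round $T$: $\hat x_i^T$, drawn uniformly from the points $x_0,\dots,x_{K-1}$ of the last completed epoch, or $x^0$ if there is none
\STATE Set $V_i\leftarrow\{i\}$. In every round, broadcast $V_i$ and add all received identifiers to it. Ignore the rest of any message whose roster differs from $V_i$. Whenever $V_i$ grows, discard all work and restart from the next line
\FOR{epochs $K=1,2,4,\dots$}
\STATE $x_0\leftarrow x^0$,\quad $b_K\leftarrow1+\lfloor\beta K/|V_i|\rfloor$
\FOR{$k=0,\dots,K-1$}
\STATE $y_i\leftarrow$ the average of $b_K$ fresh stochastic gradients at $x_k$
\STATE $g_k\leftarrow\text{H-SUM}(V_i,V_i,y_i)/|V_i|$
\STATE $x_{k+1}\leftarrow x_k-\eta K^{-1/2}\,g_k/\|g_k\|$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Convergence analysis}\label{sec:analysis}
We use two assumptions. Only the global objective has to be smooth, and the local functions may differ arbitrarily.

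\begin{assumption}\label{as:smooth}
Each $f_i$ is differentiable, $\nabla f$ is $L$-Lipschitz, and $\Delta<\infty$.
\end{assumption}

\begin{assumption}\label{as:noise}
All samples are independent. For all $i$ and $x$,
\[
\E[\nabla F_i(x,\xi_i)]=\nabla f_i(x),\qquad \E\|\nabla F_i(x,\xi_i)-\nabla f_i(x)\|^2\le\sigma^2 .
\]
\end{assumption}

A random point $\hat x$ is \emph{$\epsilon$-stationary} if $\E\|\nabla f(\hat x)\|\le\epsilon$. If the network is random or adaptive, hypotheses on it are meant to hold with probability one. The theorems are proved in the appendix.

\subsection{Convergence theory for H-SUM}
The final states of a stage may weight the inputs very unevenly. The key observation is that the \emph{intermediate} states contain a triangular basis, and that this basis is stored two vectors at a time.

\begin{lemma}[Halving]\label{lem:halve}
From the complete log of a stage one can compute a set $H'\subseteq V$ and, for each $v\in H'$, the coefficients of a linear combination $y'_v$ of the vectors stored at $v$, such that
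\[
|H'|\le\lceil|H|/2\rceil\qquad\text{and}\qquad\sum_{v\in H'}y'_v=\sum_{h\in H}y_h .
\]
\end{lemma}

\begin{proof}
Order the merges so that each comes after those that produced its two inputs, breaking ties by a fixed rule. We scan them in this order and maintain a set of \emph{retired} holders, initially empty. The invariant is:
\begin{center}
\emph{every initial state, and every state produced so far,\\ has at most one unretired holder in its support.}
\end{center}
It holds at the start. Consider the next merge, at node $v$, with input coefficient vectors $a$ and $a'$. If their supports together contain at most one unretired holder, the invariant persists. Otherwise $\supp a$ contains exactly one unretired holder $h$, and $\supp a'$ contains exactly one, $h'\ne h$. In this case we append $(a,h)$ and $(a',h')$ to a list, assign both entries to $v$, and retire $h$ and $h'$. The invariant persists again.

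Some state is full, so at most one holder $h$ is unretired at the end. If there is one, we append $(e_h,h)$ and assign this entry to node $h$. The list is now $(a_1,h_1),\dots,(a_k,h_k)$, where $k=|H|$ and $h_1,\dots,h_k$ enumerate $H$. By construction,
\[
a_r(h_r)\ne0,\qquad \supp a_r\subseteq\{h_1,\dots,h_r\}.
\]
Hence the $a_r$ form a basis of $\FF^H$, and back substitution gives $\ones=\sum_rc_ra_r$.

The node assigned to entry $r$ can form $z_r=\sum_ha_r(h)y_h$. Indeed, $z_r$ is either a vector that it stored or the difference of two consecutive stored vectors divided by $\lambda$. Let $H'$ be the set of assigned nodes, and let $y'_v$ be the sum of $c_rz_r$ over the entries assigned to $v$. Then $\sum_vy'_v=\sum_rc_rz_r=\sum_hy_h$. Entries were assigned in pairs with at most one exception, so $|H'|\le\lceil k/2\rceil$.
\end{proof}

The pairing is computed after the flooding has taken place. Nobody has to predict the network.

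\begin{theorem}\label{thm:sum}
On every network, once all nodes have started Algorithm \ref{alg:sum}, they all return $\sum_{h\in H}y_h$ by the end of any $2(\lceil\log_2|H|\rceil+1)$ subsequent disjoint flooding intervals. With flooding time $D$, this takes at most $2JD$ rounds. A message consists of one vector and $\cO(n^2\log n)$ bits, and a node stores at most $n$ nonzero states per stage.
\end{theorem}

\begin{remark}[Header size]
A header polynomial in $n$ cannot be avoided in general. Counting the nodes with $b$-bit messages takes $\Omega(n/b)$ rounds even on fixed directed graphs of diameter two \citep{kuhn2011}.
\end{remark}

\begin{remark}[Finite precision]
Over $\RR$ the coefficients can be exponentially large, so an implementation should use a prime field. Round the inputs to a grid and regard them as integer vectors. If all entries have absolute value at most $Z\ge1$, then arithmetic modulo a prime $p>2nZ+1$ recovers the integer sum exactly. Each coordinate takes $\cO(\log(nZ))$ bits, and the initial rounding is the only error.
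\end{remark}

\subsection{Parameter-free convergence theory for F-NSGD}
\begin{theorem}\label{thm:opt}
Let Assumptions \ref{as:smooth} and \ref{as:noise} hold, and put $M:=\Delta/\eta+L\eta/2+2\sigma/\sqrt\beta$. Algorithm \ref{alg:opt} satisfies the following at every node $i$.
\begin{enumerate}
\item[(a)] If $K$ is a power of two and $\Phi_{b_K/J}(T)\ge6JK$, where $b_K=1+\lfloor\beta K/n\rfloor$, then $\E\|\nabla f(\hat x_i^T)\|\le4M/\sqrt K$.
\item[(b)] If the network has flooding time $D$, then for every $T\ge D$,
\[
\E\|\nabla f(\hat x_i^T)\|\le M\left(11\Big(\frac{\beta}{nT}\Big)^{1/4}+28\sqrt{\frac{JD}{T}}\right).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Linear speedup]
With the default constants, the bound is
\[
\cO\left((\Delta+L+\sigma)\Big(\frac1{(nT)^{1/4}}+\sqrt{\frac{D\log n}{T}}\Big)\right).
\]
The leading term is that of D-NASA, and it dominates once $T\gtrsim nD^2\log^2n$. Thus, for nodes with identifiers, linear speedup requires no prior information, contrary to the expectation of \citet{li2024}.
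\end{remark}

\begin{remark}[Tuned constants]
With $\eta=\sqrt{\Delta/L}$ and $\beta=\sigma^2/(L\Delta)$, and for $\epsilon^2\le L\Delta$, an $\epsilon$-stationary point takes
\begin{equation}\label{eq:tuned}
T=\cO\left(\frac{L\Delta\sigma^2}{n\epsilon^4}+D\log n\,\frac{L\Delta}{\epsilon^2}\right)
\end{equation}
rounds. The first term is optimal even for one machine that sees all $nT$ samples \citep{arjevani2023}. If $\sigma=0$, part (a) gives accuracy $\cO(\sqrt{L\Delta\log n/\Phi(T)})$ on every network with $\Phi(T)\ge6J$.
\end{remark}

\begin{remark}[Convex and nonsmooth problems]
H-SUM can run any centralized method that works with averaged gradients at common points, at a cost of $\cO(D\log n)$ extra rounds per step. This includes parameter-free methods for nonsmooth convex problems. For strongly convex $f$ with condition number $\kappa$ and exact gradients, Nesterov's method takes $\cO(D\log n\,\sqrt\kappa\log(1/\epsilon))$ rounds.
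\end{remark}

The cost of H-SUM is logarithmic in the number of holders, so small samples are cheap to sum. For exact gradients this removes the factor $\log n$. We change only the estimator in Algorithm \ref{alg:opt}. The nodes compute $g_0=\nabla f(x^0)$ once. For $k\ge1$, let $2^j$ be the largest power of two dividing $k$, and set
\begin{equation}\label{eq:nested}
g_k=g_{k-2^j}+\frac1{|S|}\sum_{i\in S}\big(\nabla f_i(x_k)-\nabla f_i(x_{k-2^j})\big).
\end{equation}
Here $S=V$ if $8^j\ge n$. Otherwise $S$ is a multiset of $8^j$ independent uniform nodes, drawn and announced by the node with the least identifier.

\begin{theorem}\label{thm:exact}
Suppose that gradients are exact and that $\nabla f_i$ is $L_i$-Lipschitz. Let $\bar L^2:=\frac1n\sum_iL_i^2$. On every network with $\Phi(T)\ge4J+4$, the variant \eqref{eq:nested} satisfies
\[
\E\|\nabla f(\hat x_i^T)\|\le\frac{40\,(\Delta/\eta+8\bar L\eta)}{\sqrt{\Phi(T)}} .
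\]
With flooding time $D$ and $\eta=\sqrt{\Delta/\bar L}$, an $\epsilon$-stationary point takes $\cO(D\bar L\Delta/\epsilon^2+D\log n)$ rounds.
\end{theorem}

\subsection{Lower bounds}
We first show that $\Phi(T)$ is the right measure of a network. As in \citet{lu2021}, we consider \emph{zero-respecting} algorithms started at $x^0=0$. In its queries and output, a node may use only coordinates that were nonzero in a gradient computed earlier, either by itself or by a node that has since reached it. Our algorithms belong to this class. Messages are unrestricted, and the algorithm may know the entire network in advance.

\begin{theorem}\label{thm:lbopt}
Let $L,\Delta>0$ and $T\ge1$.
\begin{enumerate}
\item[(a)] For every network there is a problem \eqref{eq:problem}, with exact gradients, $L$-smooth $f$ and initial gap at most $\Delta$, on which every zero-respecting output $\hat x$ after $T$ rounds satisfies
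\[
\|\nabla f(\hat x)\|\ge\frac1{61}\sqrt{\frac{L\Delta}{\Phi(T)+1}} .
\]
\item[(b)] For every $D$ there are a network with flooding time $D$ and such a problem, with every $f_i$ being $L$-smooth, on which $\|\nabla f(\hat x)\|\ge c\sqrt{L\Delta/(T/D+1)}$. The constant $c>0$ is universal.
\end{enumerate}
\end{theorem}

Hence \eqref{eq:tuned} is optimal up to the logarithm in its second term. Theorem \ref{thm:exact} is minimax optimal up to a constant whenever $\bar L\Delta/\epsilon^2\gtrsim\log n$.

We finally turn to the price of not knowing the network. If the network is known, two floodings suffice for a sum. In the first, each node passes on its partial sum in the last round from which it can still reach a chosen root. In the second, the root spreads the result.

Call a protocol \emph{$m$-linear} if it is deterministic and each message consists of $m$ vectors and a header of any length. These vectors, and the outputs, must be linear combinations of the node's input and the vectors it has received. The scalar coefficients and the headers must not depend on the inputs. Gossip and push-sum are of this form, and H-SUM is $1$-linear.

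\begin{theorem}\label{thm:lbsum}
Let $m,R\ge1$ and $D\ge4$ be integers. The nodes may know $V$ and $D$.
\begin{enumerate}
\item[(a)] If $n\ge3(4m+5)^R$, then for every $m$-linear protocol there is a network with flooding time $D$ on which some node cannot output the sum after $R\lfloor D/2\rfloor$ rounds.
\item[(b)] Let the inputs lie in a finite abelian group $G$ with $|G|\ge16$. Consider any randomized protocol whose messages take at most $|G|^m$ values. If $n\ge3(32mR)^R$, then there are an input and a network with flooding time $D$, both fixed in advance, on which some node's output after $R\lfloor D/2\rfloor$ rounds is wrong with probability at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For constant $m$, the two bounds are $\Omega(D\log n)$ and $\Omega(D\log n/\log\log n)$. So H-SUM is optimal among linear protocols. For $\log n\le m\le\sqrt n$, part (b) gives $\Omega(D\log n/\log m)$. Lemma \ref{lem:m} matches this when $G$ is a field large enough that one element can encode the header.
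\end{remark}

\section{Conclusion}
We have shown that flooding time, rather than mixing time, governs the decentralized optimization of large models. This holds on every network and requires no knowledge of problem parameters. Three gaps remain. We do not know whether the header can be reduced from about $n^2$ to about $n$ bits. We also do not know whether the logarithm in \eqref{eq:tuned} is necessary for stochastic gradients, or whether nonlinear protocols can save the factor $\log\log n$ that Theorem \ref{thm:lbsum} allows.

\appendix
\section{Convergence analysis}

\subsection{Convergence theory for H-SUM}
\begin{lemma}\label{lem:stage}
All nodes that finish a stage do so with the same complete log. If all nodes have entered a stage before two disjoint flooding intervals $I_1<I_2$, then all have finished it by the end of $I_2$.
\end{lemma}

\begin{proof}
A node writes no further record in a stage once its state is full. A log that shows a full state for every node therefore contains every record of the stage. This proves the first claim. It also shows that
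\begin{equation}\label{eq:sync}
\text{when some node finishes stage $j$, every node has entered it and attained a full state.}
\end{equation}

Now suppose that all nodes have entered stage $j$ before $I_1$. We claim that all have attained a full state by the end of $I_1$. If some node has finished the stage by then, this is \eqref{eq:sync}. Otherwise all nodes are in stage $j$ throughout $I_1$. After each delivery, the receiver's support contains the support of the delivered state. Every holder reaches every node, so the claim follows.

Thus every record of stage $j$ is held by its author before $I_2$. If some node finishes stage $j+1$ by the end of $I_2$, then all have entered stage $j+1$ by \eqref{eq:sync}, and so have finished stage $j$. Otherwise every node broadcasts its log of stage $j$ throughout $I_2$. Every record then reaches every node, and all finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
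By Lemma \ref{lem:stage}, all nodes apply Lemma \ref{lem:halve} to the same log, so they agree on the new holders and coefficients. The sum of the holders' vectors is preserved. After at most $\lceil\log_2|H|\rceil$ stages one holder remains, and its vector is the desired sum. In the next stage, $z/a$ equals this vector for every full state $(a,z)$. Each stage takes at most two flooding intervals.

Every merge enlarges a support. So a node has at most $n$ nonzero states and writes at most $n$ records per stage. A header therefore holds at most $2n^2$ records of $\cO(\log n)$ bits each. By \eqref{eq:sync}, the numbers of stages finished by two nodes differ by at most one, so stage numbers can be sent modulo $3$.
\end{proof}

\begin{lemma}\label{lem:m}
Let $\FF$ be a finite field with more than $m2^n$ elements. With $m$ vectors per message and the same header, a sum can be computed within $2(\lceil\log_{m+1}n\rceil+1)$ flooding intervals.
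\end{lemma}

\begin{proof}
A state now has a coefficient matrix $A\in\FF^{m\times H}$, whose support is its set of nonzero columns. We maintain that every set of at most $m$ nonzero columns is linearly independent. Consequently, let $P\subseteq H$ meet the support in at most $m$ elements, and let $h$ be one of them. Then some combination of the rows of $A$ restricts to $e_h$ on $P$.

To merge $A$ and $A'$, store both states and form $\Lambda\binom{A}{A'}$ with $\Lambda\in\FF^{m\times2m}$. Let $P$ consist of at most $m$ elements of the union of the supports. By the previous paragraph, the stacked matrix has full column rank on $P$. So some $|P|\times|P|$ minor of the product on these columns is a nonzero polynomial in $\Lambda$ of degree at most $m$. The product of these polynomials over all $P$ has degree at most $m2^n<|\FF|$. Hence some $\Lambda$ makes all of them nonzero, and we take the first such $\Lambda$ in a fixed order.

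In the scan of Lemma \ref{lem:halve}, allow at most $m$ unretired holders per state. Suppose that the two inputs of a merge together contain more than $m$. For each of these holders, the merging node has a combination in which it is the only unretired holder. List these combinations and retire the holders. At the end at most $m$ holders are unretired, and one node with a full state isolates them in the same way. The list is again a triangular basis, and it is assigned to at most $\lceil|H|/(m+1)\rceil$ nodes. Lemma \ref{lem:stage} is unchanged.
\end{proof}

\subsection{Parameter-free convergence theory for F-NSGD}
After the first flooding interval, every roster equals $V$ and every node has restarted for the last time. Messages with other rosters are ignored, so Theorem \ref{thm:sum} applies to the run with roster $V$.

Draw all samples of this run in advance, indexed by node, epoch and step. Since the sums are exact, the iterates are the same at all nodes and are functions of these samples alone. The network determines only when they are computed. For epoch $K$, define
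\[
\gamma:=\frac{\eta}{\sqrt K},\qquad \Gamma_K:=\frac1K\sum_{k=0}^{K-1}\|\nabla f(x_k)\| .
\]

\begin{lemma}\label{lem:descent}
Suppose that $\E\|g_k-\nabla f(x_k)\|\le\theta/\sqrt K$ at every step of every epoch $K$. If node $i$ has completed epoch $K_0$ by round $T$ with probability one, then
\[
\E\|\nabla f(\hat x_i^T)\|\le\frac{4\,(\Delta/\eta+L\eta/2+2\theta)}{\sqrt{K_0}} .
\]
For $K_0=1$, it suffices that its roster equals $V$.
\end{lemma}

\begin{proof}
For all vectors $w$ and $g$, including $g=0$, we have $\langle w,g/\|g\|\rangle\ge\|w\|-2\|g-w\|$. Smoothness therefore gives
\[
f(x_{k+1})\le f(x_k)-\gamma\|\nabla f(x_k)\|+2\gamma\|g_k-\nabla f(x_k)\|+L\gamma^2/2 .
\]
Summing over the epoch yields $\E\Gamma_K\le(\Delta/\eta+L\eta/2+2\theta)/\sqrt K$.

The last completed epoch may be correlated with the samples, but it is at least $K_0$. Hence
\[
\E\|\nabla f(\hat x_i^T)\|\le\sum_{r\ge0}\E\Gamma_{2^rK_0},
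\]
and the bound follows from $\sum_{r\ge0}2^{-r/2}<4$. The last claim holds because $\Gamma_1=\|\nabla f(x^0)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The estimator $g_k$ is unbiased and averages $nb_K\ge\beta K$ independent samples. So Lemma \ref{lem:descent} applies with $\theta=\sigma/\sqrt\beta$.

(a) The epochs up to $K$ contain $2K-1$ steps, each with a batch of size at most $b_K$. Count flooding intervals of length at least $b_K/J$. Sampling takes at most $J$ of them per step, and summation takes at most $2J$. Including the first flooding, the total is at most $1+3J(2K-1)\le6JK$.

(b) Intervals of length $D+\lceil\beta K/(nJ)\rceil$ flood and are at least $b_K/J$ long. Their length is at most $2D+\beta K/(nJ)$. The hypothesis of (a) therefore holds if $T\ge12JDK+6\beta K^2/n$, and in particular if
\[
K\le K_*:=\min\Big\{\frac{T}{24JD},\ \sqrt{\frac{nT}{12\beta}}\Big\}.
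\]
If $K_*\ge1$, take the largest power of two $K\le K_*$. Otherwise use Lemma \ref{lem:descent} with $K_0=1$, which is allowed since $T\ge D$. In both cases the error is at most $4\sqrt2M/\sqrt{K_*}$. Finally, $4\sqrt2\cdot12^{1/4}<11$ and $4\sqrt{48}<28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
In \eqref{eq:nested} we have $\|x_k-x_{k-2^j}\|\le2^j\gamma$. Given the past, the sampled difference is unbiased, and its variance is at most $8^{-j}\bar L^2(2^j\gamma)^2=2^{-j}\bar L^2\gamma^2$. Unrolling \eqref{eq:nested} removes the nonzero binary digits of $k$ one at a time, so each $j$ occurs at most once. Hence
\[
\E\|g_k-\nabla f(x_k)\|\le\bar L\gamma\sum_{j\ge0}2^{-j/2}\le3.5\,\bar L\gamma .
\]
Since $f$ is $\bar L$-smooth, Lemma \ref{lem:descent} gives the bound $4(\Delta/\eta+8\bar L\eta)/\sqrt{K_0}$.

We now count flooding intervals. The rosters and $g_0$ take at most $2J+2$. Consider a step with index $j$. The multiset $S$ is announced by a run of H-SUM with one holder, whose payload fits in the header. This takes two intervals. Evaluating the two gradients takes at most two more. The sum has at most $8^j$ holders and takes at most $2(3j+1)$. The step therefore takes at most $6+6j$ intervals.

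In epoch $K$, the indices $j$ add up to at most $\sum_{r\ge1}K/2^r=K$. So the epoch takes at most $12K$ intervals, and all epochs up to $K_0$ take at most $24K_0$. Let $K_0$ be the largest power of two not exceeding $\Phi(T)/48$, or $1$ if there is none. Since $2J+2\le\Phi(T)/2$, Lemma \ref{lem:descent} applies. Also $K_0\ge\Phi(T)/96$ and $4\sqrt{96}<40$.
\end{proof}

\section{Lower bounds}

\subsection{Proof of Theorem \ref{thm:lbopt}}
We use the chain function of \citet{carmon2020}, with the constants of \citet[Lemma 2]{arjevani2023}. Dividing its terms among the nodes follows \citet{lu2021}.

\begin{lemma}[\citealp{carmon2020,arjevani2023}]
For every $N$ there is a function $\bar f=\sum_{j=1}^N\psi_j$ on $\RR^N$ with the following properties. The term $\psi_1$ depends only on $x_1$. For $j\ge2$, the term $\psi_j$ depends only on $(x_{j-1},x_j)$ and vanishes when $|x_{j-1}|\le1/2$. The Hessians of the $\psi_j$ are bounded by a universal constant. Moreover, $\nabla\bar f$ is $152$-Lipschitz, $\bar f(0)-\inf\bar f\le12N$, and $\|\nabla\bar f(x)\|>1$ whenever $x_N=0$.
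\end{lemma}

Given nonempty sets $O_1,\dots,O_N\subseteq V$, define
\[
f_i(x)=\frac{L\mu^2}{152}\sum_{j:\,i\in O_j}\frac{n}{|O_j|}\,\psi_j(x/\mu),\qquad \mu^2=\frac{152\,\Delta}{12LN}.
\]
Then $f$ is $L$-smooth, its initial gap is at most $\Delta$, and
\begin{equation}\label{eq:chain}
x_N=0\quad\Longrightarrow\quad\|\nabla f(x)\|>\sqrt{L\Delta/(1824N)} .
\end{equation}

Let $\tau_j$ be the first round in which some gradient has a nonzero $j$th coordinate. If a query has $x_j=0$, this can happen only at a node of $O_j$, and for $j\ge2$ only if $x_{j-1}\ne0$. For a zero-respecting algorithm this has two consequences. First, $\tau_{j+1}$ is no earlier than the first round in which a node of $O_{j+1}$ uses coordinate $j$, and so it is later than $\tau_j$. Second, by induction on $t$, a node can use coordinate $j$ in round $t$ only if a node of $O_j$ reaches it in rounds $\tau_j,\dots,t-1$.

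(a) Let $t_0=0$, and let $t_{\ell+1}$ be the least $t$ such that rounds $t_\ell+1,\dots,t$ flood. Let $P$ be the largest index with $t_P\le T$, so that $P\le\Phi(T)$. Redefine $t_{P+1}:=T+1$. For $0\le\ell\le P$, some node $u_\ell$ fails to reach some node $v_\ell$ in rounds $t_\ell+1,\dots,t_{\ell+1}-1$.

Take $N=2P+2$, $O_{2\ell+1}=\{u_\ell\}$ and $O_{2\ell+2}=\{v_\ell\}$. If $\tau_{2\ell+1}>t_\ell$, then $v_\ell$ cannot use coordinate $2\ell+1$ in any round up to $t_{\ell+1}$. So $\tau_{2\ell+2}>t_{\ell+1}$, and the same holds for the next coordinate. By induction $\tau_N>T$. Now \eqref{eq:chain} gives the claim, since $3648<61^2$.

(b) Let $E_t$ be the complete graph if $D$ divides $t$, and empty otherwise. Split $V$ into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $O_j$ be the first part for odd $j$ and the second for even $j$. Then $\tau_j>(j-1)D$ by induction, so $\tau_N>T$ for $N=\lfloor T/D\rfloor+2$. The terms of each $f_i$ involve disjoint coordinates and have weights $n/|O_j|\le3$. Hence each $f_i$ is $CL$-smooth for a universal $C\ge1$. Replacing $L$ by $L/C$ completes the proof. \qed

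\subsection{Proof of Theorem \ref{thm:lbsum}}
The idea is to let two relays cover a group of nodes with an overlap that neither can locate. Even if both report their own sums, the overlap is counted twice and remains unknown.

\medskip
\noindent\textbf{The network.}
Fix $s\ge2$ and take a complete $(2s-1)$-ary tree of height $R$. Place one node, of level $0$, at each leaf. Place two \emph{relays}, of level $\ell$, at each vertex of height $\ell\ge1$. This uses at most $2(2s-1)^R$ nodes. The remaining nodes are \emph{spectators}, of level $R+1$. At least one exists if $n\ge3(2s-1)^R$. Only the leaves have nonzero inputs. For a vertex $g$, let $X_g$ be the tuple of inputs in its subtree, and let $\Sigma_g$ be their sum.

For each internal vertex $g$ we will choose two sets $S_1,S_2$ of $s$ children that together cover all its children. They share exactly one child, the \emph{pivot}. If the pair is uniformly random, then the pivot is uniform in $S_i$ given $S_i$, for each $i\in\{1,2\}$.

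Phase $\ell=1,\dots,R$ lasts $\lfloor D/2\rfloor$ rounds, of which only the first two have edges.
\begin{enumerate}
\item For each vertex $g$ of height $\ell$, relay $i$ of $g$ hears all nodes in the subtrees of the children in $S_i$.
\item Every node of level at least $\ell$ is heard by everybody. We call these messages \emph{public}.
\end{enumerate}
After phase $R$ the graph is complete. Every phase floods. Any $D$ consecutive rounds contain a whole phase or a complete graph, so the network has flooding time $D$. During the $R$ phases, a spectator hears only public messages.

\medskip
\noindent\textbf{Proof of (a).}
Take $s=2m+3$. Identify each transmitted vector with its coefficients on the leaves. For a vertex $g$, let $\FF^g$ be the space of coefficient vectors supported on its leaves, and let $\ones_g$ be the indicator of these leaves. Let $U_\ell$ be the span of the public vectors of the first $\ell$ phases. We choose the sets phase by phase so that, with $g$ ranging over the vertices of height $\ell$,
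\[
U_\ell=\bigoplus_gU_g,\qquad U_g\subseteq\FF^g,\qquad \ones_g\notin U_g .
\]
This holds for $\ell=0$. By construction, after phase $\ell$ the vectors held in the subtree of $g$ lie in $U_\ell+\FF^g$, and those held at higher levels lie in $U_\ell$.

For the inductive step, fix $g$ of height $\ell$ and work modulo $U_{\ell-1}$. For each child $c$, put $Q_c=\FF^c/U_c$. Let $Z_i(S)\subseteq\bigoplus_{c\in S}Q_c$ be spanned by $\sum_{c\in S}\ones_c$ and the $m$ vectors that relay $i$ would publish if $S_i=S$. This space does not depend on the other choices made in this phase, and its dimension is at most $m+1$. So at most $m+1$ children $c$ satisfy $Z_i(S)\cap Q_c\ne\{0\}$. Since $2(m+1)/s<1$, a union bound gives a pair $(S_1,S_2)$ whose pivot $c$ satisfies
\[
Z_1(S_1)\cap Q_c=Z_2(S_2)\cap Q_c=\{0\}.
\]
Choose this pair. Let $U_g\subseteq\FF^g$ be the preimage of the span of the two relays' vectors. Then $U_\ell=\bigoplus_gU_g$.

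Suppose that $\ones_g\in U_g$. We have
\[
\ones_c=\sum_{c'\in S_1}\ones_{c'}+\sum_{c'\in S_2}\ones_{c'}-\ones_g ,
\]
so $\ones_c=z_1+z_2$ in the quotient, with $z_i\in Z_i(S_i)$. As $S_1\cap S_2=\{c\}$, both $z_i$ lie in $Q_c$ and hence vanish. This gives $\ones_c\in U_c$, a contradiction.

At the root we obtain $\ones\notin U_R$. So no spectator can output the sum after phase $R$.

\medskip
\noindent\textbf{Proof of (b).}
We replace dimension by entropy, in the spirit of round elimination \citep{miltersen1998}. Write $\Ent$ for entropy and $\Inf$ for mutual information, in bits. Let $w=\log_2|G|\ge4$ and $s=8(m+1)R$, so that $2s-1\le32mR$. Choose the leaf inputs and all pairs $(S_1,S_2)$ independently and uniformly. Let $\Pi_\ell$ consist of all coins of the protocol, together with the pairs and public messages of the first $\ell$ phases.

Three facts hold after phase $\ell$, where $g$ ranges over the vertices of height $\ell$.
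\begin{itemize}
\item The view of a node in the subtree of $g$ is a function of $(\Pi_\ell,X_g)$.
\item The view of a node of level above $\ell$ is a function of $\Pi_\ell$.
\item Given $\Pi_\ell$, the tuples $X_g$ are independent.
\end{itemize}
They follow by induction. In phase $\ell$, the public message of relay $i$ of $g$ is a function of $\Pi_{\ell-1}$, $S_i$ and $(X_c)_{c\in S_i}$. The public messages from higher levels are functions of $\Pi_{\ell-1}$. Given $\Pi_{\ell-1}$, the triples formed by $X_g$, the pair of $g$ and its two relay messages are therefore independent across $g$. Revealing the pairs and the messages preserves this independence.

We claim that every vertex $g$ of height $\ell$ satisfies
\begin{equation}\label{eq:entropy}
\Ent(\Sigma_g\mid\Pi_\ell)\ge w-\frac{2\ell(m+1)w}{s}.
\end{equation}
This is clear for $\ell=0$. For the inductive step, condition on a value of $\Pi_{\ell-1}$. By independence, only the pair and the two messages of $g$ itself carry further information about $\Sigma_g$.

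Let $Y_i(S)$ consist of $\sum_{c\in S}\Sigma_c$ and the message that relay $i$ would publish if $S_i=S$. Then $\Ent(Y_i(S))\le(m+1)w$. Since the $X_c$ are independent,
\begin{equation}\label{eq:index}
\sum_{c\in S}\Inf(X_c;Y_i(S))\le(m+1)w .
\end{equation}
Fix a pair $(S_1,S_2)$ with pivot $c$, and write $Y_i=Y_i(S_i)$. Given $Y_1$ and $Y_2$, the sums $\Sigma_g$ and $\Sigma_c$ determine each other. Also $Y_1$ and $Y_2$ are independent given $X_c$, which implies $\Inf(X_c;Y_1,Y_2)\le\Inf(X_c;Y_1)+\Inf(X_c;Y_2)$. Hence
\begin{align*}
\Ent(\Sigma_g\mid\text{the two messages})
&\ge\Ent(\Sigma_g\mid Y_1,Y_2)=\Ent(\Sigma_c\mid Y_1,Y_2)\\
&\ge\Ent(\Sigma_c)-\Inf(X_c;Y_1)-\Inf(X_c;Y_2).
\end{align*}
Now average over the pair. Given $S_i$, the pivot is uniform in $S_i$. By \eqref{eq:index}, each information term therefore has mean at most $(m+1)w/s$. The pair is independent of $\Pi_{\ell-1}$, so averaging over $\Pi_{\ell-1}$ and using the inductive hypothesis proves \eqref{eq:entropy}.

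At the root, the total sum has entropy at least $3w/4$ given $\Pi_R$. A spectator's output is a function of $\Pi_R$. By Fano's inequality, it is wrong with probability at least $3/4-1/w\ge1/2$. The input and the network were drawn independently of the protocol's coins, so some fixed input and network have at least this error probability. \qed

\end{document}
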